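# A two-norm proof of Landau damping for screened interactions in the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bedrossian, Masmoudi and Mouhot on Landau damping in Sobolev regularity on $\mathbb R^3_x\times\mathbb R^3_v$, under its original hypotheses. The proof uses one weighted supremum of the Fourier transform and one energy. The top-order part of the energy is concentrated on frequencies that move to infinity with time. No analysis of plasma echoes is needed.

## 1. Introduction

Consider a real perturbation $h$ of a homogeneous equilibrium $f^0(v)$:
$$
\partial_th+v\cdot\nabla_xh+F\cdot\nabla_v(f^0+h)=0,\qquad F=-\nabla W*\rho,\qquad \rho=\int h\,dv,\qquad h(0)=h_{\rm in}. \tag{1}
$$
We write $\hat u(k)=\int e^{-ik\cdot x}u\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$$\|u\|_{H^s_M}=\sum_{|\alpha|\le M}\|\langle\nabla\rangle^s(v^\alpha u)\|_{L^2}.$$
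As in [1], the potential $W\in L^1$ is real and satisfies $|\hat W(k)|\le C_W\langle k\rangle^{-2}$. We assume the Penrose condition
$$
\Big|1+\hat W(k)\int_0^\infty e^{-\lambda t}|k|^2t\,\hat f^0(tk)\,dt\Big|\ge\kappa>0\qquad(\operatorname{Re}\lambda\ge0,\ k\in\mathbb R^3). \tag{L}
$$
Implicit constants depend only on $\sigma,\bar\sigma,M,\kappa,C_W$ and $\|f^0\|_{H^{\bar\sigma}_M}$.

**Theorem.** *Let $M\ge2$ be an integer, $\sigma\ge12$ and $\bar\sigma>\sigma+3$. Let $f^0\in H^{\bar\sigma}_M$ satisfy (L). There is $\epsilon_0>0$ such that, if*
$$\epsilon:=\sum_{|\beta|\le2}\|x^\beta h_{\rm in}\|_{H^\sigma_M}\le\epsilon_0,$$
*then (1) has a unique solution in $L^\infty_{\rm loc}([0,\infty);H^\sigma_M)$, and there is $h_\infty\in H^{\sigma-4}_M$ such that for all $t\ge0$*
$$\|h(t,x+tv,v)-h_\infty\|_{H^{\sigma-4}_M}\lesssim\epsilon\langle t\rangle^{-3/2},\tag{2}$$
$$|\hat\rho(t,k)|\lesssim\epsilon\langle k,tk\rangle^{-(\sigma-1)},\tag{3}$$
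$$\|\langle\nabla_x\rangle^{\sigma-4}F(t)\|_{L^\infty}\lesssim\epsilon\langle t\rangle^{-4}.\tag{4}$$
*If $h_{\rm in}$ has mean zero, then so does $h_\infty$, in the sense that $\hat h_\infty(0,0)=0$.*

In the last sentence, $\hat h_\infty$ is defined at every point, as in [1], as the limit of the Fourier transform of $h(t,x+tv,v)$.

This contains Theorem 1 of [1], with its universal constants equal to $R_0=12$ and $c=4$. The values stated in [1] are $R_0=36$ and $c=5$.

### Previous proofs

Bedrossian, Masmoudi and Mouhot [1] propagate five bounds at four levels of regularity. Two of these are $L^2$-in-time bounds on the density. Echoes are controlled by a Schur test, for which frequency space is split into a shrinking resonant cylinder and its complement.

Han-Kwan, Nguyen and Rousset [2] gave a Lagrangian proof of stability for $\hat W=\langle k\rangle^{-2}$. It was extended to higher derivatives in [3], and its logarithmic loss was removed in [4]. This approach allows much rougher data than ours. It requires physical-space bounds on the resolvent kernel, proved by Littlewood–Paley decomposition, and a detailed study of the characteristics. It uses the smoothness of $\hat W$ and more moments of $f^0$, and its stated conclusions do not include (2) or (3).

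Two recent approaches reach the whole-space Vlasov equation as a limit. Smith [5] takes the semiclassical limit of estimates for the Hartree equation. He and Luo [6] take the limit of large tori, using five bootstrap bounds and a decomposition of the echo operator into collinear and non-collinear parts.

### What is new

Let $g(t,z,v)=h(t,z+tv,v)$, and let $(k,\eta)$ be dual to $(z,v)$. We estimate $\hat g$ directly in a weighted supremum norm. The only obstacle is that the nonlinearity loses a factor $|\eta-tk|$. Two observations remove it.

1. Since $\|\hat F\|_{L^1}\lesssim t^{-4}$, the loss is harmless where $t|k|+|\eta|$ is below a power of $t$ smaller than $t^3$. A top-order energy is needed only outside this region.
2. The density is the restriction of $\hat g$ to $\eta=tk$. Outside the region above, this forces $|k|\gg t$. Since $|\hat F|\lesssim|\hat\rho|/|k|$, the linear term there has a time-integrable coefficient. Gronwall's lemma then controls it without using (L).

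The weight (8) below implements these observations. As a result there are two norms instead of five, and both stay bounded in time. Condition (L) is used once. The $L^2$-in-time density estimates and the resonant decomposition disappear.

The other ingredients are known. The combination of Sobolev norms with a supremum of $\hat g$ comes from [1], as does the insight that a continuum of spatial frequencies weakens echoes. Pointwise resolvent estimates were used on the torus in [7], and for the Hartree equation in [8]. Multipliers that decrease in time are standard; see [9].

From outside this paper we use only textbook facts. One is the Paley–Wiener theorem [10, Theorem 19.2]: a holomorphic function on $\operatorname{Re}\lambda>0$ whose $L^2$ norms on vertical lines are bounded is the Laplace transform of a function in $L^2(0,\infty)$. The routine local theory is proved in the appendix.

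## 2. The two norms

Write $\xi=(k,\eta)$ and $k_t=(k,tk)\in\mathbb R^6$, so that $|k_t|=\langle t\rangle|k|$. We often omit the time variable. Equation (1) becomes
$$
\partial_tg+\mathcal Tg+F(t,z+tv)\cdot\nabla f^0(v)=0,\qquad \mathcal T=F(t,z+tv)\cdot(\nabla_v-t\nabla_z), \tag{5}
$$
$$
\hat\rho(k)=\hat g(k_t),\qquad \hat F(k)=-ik\hat W(k)\hat g(k_t). \tag{6}
$$
The vector field $\mathcal T$ is real and divergence free, and
$$\widehat{\mathcal Tu}(\xi)=\frac{i}{(2\pi)^3}\int\hat F(\ell)\cdot(\eta-tk)\,\hat u(\xi-\ell_t)\,d\ell .$$
For $\phi\ge0$ on $\mathbb R^3$ and $\psi\ge0$ on $\mathbb R^6$, put
$$(\phi\star\psi)(\xi)=\int\phi(\ell)\,\psi(\xi-\ell_t)\,d\ell.$$
The function $p(\xi)=|\eta-tk|$ is invariant under $\xi\mapsto\xi-\ell_t$. Hence
$$
|\widehat{\mathcal Tu}|\le|\hat F|\star(p|\hat u|),\qquad p\le\langle t\rangle\langle\xi\rangle. \tag{7}
$$

**Lemma 1.** *The following bounds hold.*

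(a) $\|\phi\star\psi\|_q\le\|\phi\|_1\|\psi\|_q$ *for* $q=2,\infty$.

(b) $\|\phi\star\psi\|_\infty\le\|\phi\|_2\|\psi\|_{L^2_kL^\infty_\eta}$.

(c) $\|\phi\star\psi\|_\infty\lesssim\langle t\rangle^{-3}\|\phi\|_\infty\|\langle\xi\rangle^4\psi\|_\infty$.

(d) $\|\phi\star\psi\|_2\lesssim\langle t\rangle^{-3/2}\|\phi\|_2\|\langle\xi\rangle^2\psi\|_2$.

*Proof.* Part (a) is Minkowski's inequality, and (b) is Cauchy–Schwarz. Projecting $\xi$ orthogonally onto the subspace $\{\ell_t:\ell\in\mathbb R^3\}$ gives
$$\int\langle\xi-\ell_t\rangle^{-4}d\ell\le\int\langle\ell_t\rangle^{-4}d\ell=C\langle t\rangle^{-3}.$$
This proves (c). With Cauchy–Schwarz it also gives $(\phi\star\psi)^2\lesssim\langle t\rangle^{-3}\,\phi^2\star(\langle\xi\rangle^4\psi^2)$. Integrating in $\xi$ proves (d). ∎

Define
$$
m=\langle t\rangle\langle k\rangle+|\eta|,\qquad \theta=\min\{1,\langle t\rangle^{-17/6}m\},\qquad A=\langle\xi\rangle^{\sigma-3}+\theta^6\langle\xi\rangle^\sigma. \tag{8}
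$$
The weight $A$ is nonincreasing in $t$, and $\langle t\rangle^{-11}\langle\xi\rangle^\sigma\le A\le2\langle\xi\rangle^\sigma$. If $\theta<1$, then $p\le m\le\langle t\rangle^{17/6}$. If $\theta=1$, then $\langle\xi\rangle^\sigma\le A$. Therefore
$$
p\,\langle\xi\rangle^{\sigma-1}\le\langle t\rangle^{17/6}\langle\xi\rangle^{\sigma-1}+\langle t\rangle A. \tag{9}
$$

**Lemma 2.** *For $\xi\in\mathbb R^6$ and $\ell\in\mathbb R^3$,*
$$
|A(\xi+\ell_t)-A(\xi)|\lesssim\frac{|\ell_t|}{\langle\xi\rangle}A(\xi)+A(\ell_t)\langle\xi\rangle^6,\qquad A(\xi+\ell_t)\lesssim A(\xi)+A(\ell_t)\langle\xi\rangle^6 .
$$

*Proof.* We have $\langle\xi\rangle\le m(\xi)\le2\langle t\rangle\langle\xi\rangle$ and $|m(\xi+\ell_t)-m(\xi)|\le2|\ell_t|$. Put $r=2|\ell_t|/\langle\xi\rangle$.

Suppose $r\le1/2$. Passing from $\xi$ to $\xi+\ell_t$ multiplies each of $\langle\xi\rangle$, $m$ and $\theta$ by a factor in $[1-r,1+r]$. So $|A(\xi+\ell_t)-A(\xi)|\lesssim rA(\xi)$, and both claims follow.

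Suppose $r>1/2$, and let $\zeta$ be $\xi$ or $\xi+\ell_t$. Then $\langle\zeta\rangle\le5\langle\ell_t\rangle$. Since $m(\ell_t)\ge\langle t\rangle\langle\ell\rangle$, we also have $m(\zeta)\le4\langle\xi\rangle m(\ell_t)$, and so $\theta(\zeta)\le4\langle\xi\rangle\theta(\ell_t)$. Thus $A(\zeta)\lesssim A(\ell_t)\langle\xi\rangle^6$, and again both claims follow. ∎

Let $G=\big(\sum_{|\alpha|\le M}|\widehat{v^\alpha g}|^2\big)^{1/2}$, so that $\|g\|_{H^s_M}\approx\|\langle\xi\rangle^sG\|_2$. The two norms are
$$
Z(t)=\|\langle\xi\rangle^{\sigma-1}\hat g(t)\|_\infty,\qquad Y(t)=\|A(t)G(t)\|_2 .
$$
Clearly $Y(0)\lesssim\epsilon$.

Suppose a weight $w>0$ on $\mathbb R^3$ has uniformly comparable values on each unit ball. Sobolev embedding on such balls gives $\|w\varphi\|_\infty\lesssim\sum_{|\alpha|\le2}\|w\,\partial^\alpha\varphi\|_2$. This applies to $A(t,k,\cdot)$ uniformly in $t$ and $k$, because $m\ge1$ is 1-Lipschitz in $\eta$. Using the embedding in $\eta$, and for $h_{\rm in}$ also in $k$, we get
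$$
|\hat f^0|\lesssim\langle\eta\rangle^{-\bar\sigma},\qquad|\hat h_{\rm in}|\lesssim\epsilon\langle\xi\rangle^{-\sigma},\qquad\|A\hat g\|_{L^2_kL^\infty_\eta}\lesssim Y. \tag{10}
$$
By (6),
$$
|\hat F(k)|\lesssim Z\,|k|\langle k\rangle^{-2}\langle k_t\rangle^{1-\sigma}. \tag{11}
$$
Dropping $\langle k\rangle^{-2}$ and rescaling $k$ by $\langle t\rangle$ gives
$$
\|\langle k_t\rangle\hat F\|_1\lesssim\langle t\rangle^{-4}Z,\qquad\|\langle k_t\rangle^{\sigma-4}\hat F\|_2\lesssim\langle t\rangle^{-5/2}Z. \tag{12}
$$

## 3. The supremum estimate

**Lemma 3.** *For a solution of (5)–(6),*
$$Z(t)\lesssim Q(t):=\epsilon+\int_0^t\|\langle\xi\rangle^{\sigma-1}\widehat{\mathcal Tg}(s)\|_\infty\,ds.$$

*Proof.* Put $S(t,\xi)=\hat h_{\rm in}(\xi)-\int_0^t\widehat{\mathcal Tg}(s,\xi)\,ds$. Then $|S(t,\xi)|\lesssim Q(t)\langle\xi\rangle^{1-\sigma}$, and (5) reads
$$
\hat g(t,\xi)=S(t,\xi)-\hat W(k)\int_0^t\hat\rho(s,k)\,k\cdot(\eta-sk)\,\hat f^0(\eta-sk)\,ds. \tag{13}
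$$
For $k=0$ there is nothing to prove. Fix $k\neq0$; all bounds below are uniform in $k$. Setting $\eta=tk$ gives
$$
\hat\rho(t,k)=S(t,k_t)+\int_0^t|k|\,K\big(|k|(t-s)\big)\hat\rho(s,k)\,ds,\qquad K(r)=-\hat W(k)\,r\,\hat f^0\Big(\frac{rk}{|k|}\Big). \tag{14}
$$

*The resolvent.* Let $n=\lceil\sigma\rceil$. By (10), $\langle r\rangle^n|K(r)|\lesssim\langle r\rangle^{\sigma+2-\bar\sigma}$, which lies in $L^1\cap L^2(0,\infty)$. So the Laplace transform $\tilde K$ and its first $n$ derivatives are continuous on $\operatorname{Re}\lambda\ge0$, and bounded in $L^2\cap L^\infty$ on vertical lines there.

Condition (L) says that $|1-\tilde K|\ge\kappa$. By the chain rule, $\tilde K/(1-\tilde K)$ has the same properties. By the Paley–Wiener and Plancherel theorems, it is the Laplace transform of a function $R$ on $(0,\infty)$ with $\|\langle r\rangle^nR\|_2\lesssim1$. Cauchy–Schwarz then gives
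$$\int_0^\infty\langle r\rangle^{\sigma-1}|R(r)|\,dr\lesssim1.$$

*The density.* Since $R=K+R*K$, equation (14) gives
$$\hat\rho(t,k)=S(t,k_t)+\int_0^t|k|\,R\big(|k|(t-s)\big)S(s,k_s)\,ds.$$
Now $\langle k_t\rangle\lesssim\langle k_s\rangle\langle(t-s)k\rangle$ and $Q$ is nondecreasing. Hence $\langle k_t\rangle^{\sigma-1}|\hat\rho(t,k)|\lesssim Q(t)$.

*The profile.* Insert this bound in (13) and use $\langle\xi\rangle\lesssim\langle k_s\rangle\langle\eta-sk\rangle$:
$$\langle\xi\rangle^{\sigma-1}|\hat g(t,\xi)|\lesssim Q(t)\Big(1+\int_0^\infty|k|\langle\eta-sk\rangle^{\sigma-\bar\sigma}ds\Big)\lesssim Q(t).\qquad∎$$

**Lemma 4.** *For a solution of (5)–(6),*
$$\|\langle\xi\rangle^{\sigma-1}\widehat{\mathcal Tg}\|_\infty\lesssim\langle t\rangle^{-7/6}Z(Y+Z).$$

*Proof.* Combine (7) and (9) with $\langle\xi\rangle^{\sigma-1}\lesssim\langle\ell_t\rangle^{\sigma-1}+\langle\xi-\ell_t\rangle^{\sigma-1}$. This bounds $\langle\xi\rangle^{\sigma-1}|\widehat{\mathcal Tg}|$ by a constant times
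$$
\langle t\rangle\big(\langle\ell_t\rangle^{\sigma-1}|\hat F|\big)\star\big(\langle\xi\rangle|\hat g|\big)+\langle t\rangle^{17/6}|\hat F|\star\big(\langle\xi\rangle^{\sigma-1}|\hat g|\big)+\langle t\rangle|\hat F|\star\big(A|\hat g|\big).
$$
Apply parts (c), (a) and (b) of Lemma 1 to these terms, in that order. By (10)–(12), the sum is at most a constant times
$$\langle t\rangle^{1-3}Z^2+\langle t\rangle^{17/6-4}Z^2+\langle t\rangle^{1-5/2}ZY.\qquad∎$$

The first of the three terms contains the plasma echoes. Lemma 1(c) is all that is needed to control it.

## 4. The energy estimate

Put
$$b(t)=\|A(k_t)\hat F\|_{L^2_k}+\langle t\rangle\|\langle k_t\rangle\hat F\|_{L^1_k}.$$

**Lemma 5.** *Let $g$ solve (5) on $[t_0,t]$ with any real field $F\in L^\infty_tH^\sigma_x$, not necessarily given by (6). Then*
$$1+Y(t)\le\big(1+Y(t_0)\big)\exp\Big(C\int_{t_0}^tb\Big).$$

*Proof.* We compute with smooth, compactly supported functions; the approximation is in the appendix. For $|\alpha|\le M$, the function $u=v^\alpha g$ solves
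$$
\partial_tu+\mathcal Tu=F(z+tv)\cdot g\nabla v^\alpha-F(z+tv)\cdot v^\alpha\nabla f^0=:U_1-U_2. \tag{15}
$$
Regard $A$ as a Fourier multiplier. Since $\partial_tA\le0$ and $\mathcal T$ is skew-symmetric,
$$\tfrac12\tfrac d{dt}\|Au\|_2^2\le\|Au\|_2\Big(\|[A,\mathcal T]u\|_2+\|AU_1\|_2+\|AU_2\|_2\Big).$$

By Lemma 2 and $p\le\langle t\rangle\langle\xi\rangle$, the Fourier transforms of $[A,\mathcal T]u$ and $AU_1$ are bounded by a constant times
$$\langle t\rangle\big(\langle\ell_t\rangle|\hat F|\big)\star(AG)+\langle t\rangle\big(A(\ell_t)|\hat F|\big)\star\big(\langle\xi\rangle^7G\big).$$
Since $\sigma\ge12$, we have $\langle\xi\rangle^9\le A$. So parts (a) and (d) of Lemma 1 bound the $L^2$ norm of this expression by $CbY$.

Next, $\hat U_2(\xi)=\hat F(k)\cdot\widehat{v^\alpha\nabla f^0}(\eta-tk)$. Applying Lemma 2 to the decomposition $\xi=(0,\eta-tk)+k_t$, and using $A\ge1$, gives $A(\xi)\lesssim A(k_t)\langle\eta-tk\rangle^\sigma$. Hence
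$$\|AU_2\|_2\lesssim b\,\|f^0\|_{H^{\sigma+1}_M}\lesssim b.$$

Summing over $\alpha$ yields $Y'\le Cb\,(1+Y)$, and the claim follows. ∎

**Lemma 6.** *If $F$ is given by (6), then $b\lesssim\langle t\rangle^{-7/6}(Y+Z)$.*

*Proof.* The second term of $b$ is $O(\langle t\rangle^{-3}Z)$ by (12). We split the first term into two regions.

Where $\langle k\rangle\ge\langle t\rangle^{7/6}$, equation (6) gives
$$A(k_t)|\hat F(k)|\lesssim\langle t\rangle^{-7/6}\sup_\eta\,(A|\hat g|)(k,\eta).$$
By (10), this has $L^2_k$ norm $O(\langle t\rangle^{-7/6}Y)$.

Where $\langle k\rangle\le\langle t\rangle^{7/6}$, we have $m(k_t)\le2\langle t\rangle^{13/6}$, so $\theta(k_t)^6\lesssim\langle t\rangle^{-4}$. By (11) and $\langle k_t\rangle\le\langle t\rangle\langle k\rangle$,
$$A(k_t)|\hat F(k)|\lesssim Z\Big(\langle k_t\rangle^{-2}+\langle t\rangle^{-4}\frac{\langle k_t\rangle}{\langle k\rangle}\Big)\le Z\big(\langle k_t\rangle^{-2}+\langle t\rangle^{-3}\big).$$
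This region has volume $O(\langle t\rangle^{7/2})$. The $L^2_k$ norm over it is therefore at most a constant times
$$Z\big(\langle t\rangle^{-3/2}+\langle t\rangle^{-3+7/4}\big)\lesssim\langle t\rangle^{-5/4}Z.\qquad∎$$

## 5. Proof of the theorem

**Uniform bounds.** By the appendix, there is a unique maximal solution, $Z$ is continuous along it, and it is global if $Y$ stays bounded. Put
$$B(t)=\int_0^tb,\qquad Z_*(t)=\sup_{s\le t}Z(s).$$
Let $\epsilon\le\delta\le1$, and suppose that $B(T)+Z_*(T)\le\delta$.

For $t\le T$, Lemma 5 gives $Y(t)\lesssim\epsilon+B(t)\lesssim\delta$. Lemmas 3 and 4 then give
$$Z_*(T)\lesssim\epsilon+\delta Z_*(T)\int_0^\infty\langle t\rangle^{-7/6}dt.$$
Fix $\delta$ small enough to absorb the last term. Then $Z_*(T)\lesssim\epsilon$, and Lemma 6 becomes
$$B'(t)\lesssim\langle t\rangle^{-7/6}\big(\epsilon+B(t)\big).$$
By Gronwall's lemma, $B(T)\lesssim\epsilon$.

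Thus $B(T)+Z_*(T)\le\delta$ implies $B(T)+Z_*(T)\le C\epsilon$. The function $B+Z_*$ is continuous, and by (10) it is at most $C\epsilon$ at $t=0$. Choose $\epsilon_0\le\delta$ with $C\epsilon_0<\delta$. The bound then holds on the whole interval of existence. So the solution is global, and
$$
Y(t)+Z(t)\lesssim\epsilon\qquad\text{for all }t\ge0. \tag{16}
$$

**Damping.** Estimate (3) is the bound on $Z$ at $\xi=k_t$. By (11),
$$\langle k\rangle^{\sigma-4}|\hat F(k)|\lesssim\epsilon|k|\langle k_t\rangle^{-5}.$$
The integral of the right side over $k$ is $C\epsilon\langle t\rangle^{-4}$, which proves (4).

**Scattering.** We estimate the terms of (15) in $H^{\sigma-4}$. For $\mathcal Tu$ and $U_1$, use (7), the inequality $\langle\xi\rangle^{\sigma-4}\lesssim\langle\xi-\ell_t\rangle^{\sigma-4}+\langle\ell_t\rangle^{\sigma-4}$, and Lemma 1(a),(d). For $U_2$, use $\langle\xi\rangle\lesssim\langle k_t\rangle\langle\eta-tk\rangle$. This gives
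$$
\|\partial_tg\|_{H^{\sigma-4}_M}\lesssim\langle t\rangle\|\hat F\|_1\|\langle\xi\rangle^{\sigma-3}G\|_2+\|\langle k_t\rangle^{\sigma-4}\hat F\|_2\Big(\langle t\rangle^{-1/2}\|\langle\xi\rangle^3G\|_2+1\Big).
$$
Both norms of $G$ are at most $Y$. By (12) and (16), the right side is $O(\epsilon\langle t\rangle^{-5/2})$. So $g(t)$ converges in $H^{\sigma-4}_M$ to some $h_\infty$, and integrating over $[t,\infty)$ proves (2).

Finally, Lemma 4 and the proof of Lemma 3 show that the time integrals in (13) converge absolutely as $t\to\infty$, for every $\xi$. The pointwise limit represents $\hat h_\infty$. At $\xi=0$ both integrands vanish, so $\hat h_\infty(0)=\hat h_{\rm in}(0)$. ∎

**Remark (higher dimensions).** The same proof works for every $d\ge3$ if $\sigma\ge4d$ and more than $d/2$ moments are taken in each of $x$ and $v$. Use $A=\langle\xi\rangle^{\sigma-d}+\theta^{2d}\langle\xi\rangle^\sigma$, and replace $\langle\cdot\rangle^{-4}$ by $\langle\cdot\rangle^{-d-1}$ in the proof of Lemma 1. Then (3) is unchanged, while (2) and (4) hold with $\sigma-d-1$ derivatives and rates $\langle t\rangle^{-d/2}$ and $\langle t\rangle^{-d-1}$.

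## Appendix: local theory

Here all times lie in a bounded interval $[0,T]$, and constants may depend on $T$. Thus $Y\approx\|g\|_{H^\sigma_M}$ and $b\lesssim\|F\|_{H^\sigma}$. Let $I=[t_0,t_0+\tau]$.

**Equation (5) with a given field.** If $F$, $f^0$ and $g(t_0)$ are smooth and compactly supported, the method of characteristics gives a smooth, compactly supported solution. The computation in Lemma 5 applies to it.

In general, approximate $F$, $f^0$ and $g(t_0)$ by such functions in $L^1(I;H^\sigma)$, $H^{\sigma+1}_M$ and $H^\sigma_M$ respectively. By Lemma 5 the solutions are bounded in $L^\infty(I;H^\sigma_M)$. A weak-$*$ limit solves (5), lies in $C(I;H^0_M)$ by the equation, and satisfies Lemma 5 by lower semicontinuity.

Let $g_1,g_2$ be two solutions with fields $F_1,F_2$. Apply the $L^2$ energy estimate to the difference of the equations (15), and use $\|E(z+tv)u\|_2\le\|E\|_2\|u\|_{L^2_vL^\infty_z}$ with $E=F_1-F_2$. This gives
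$$
\tfrac d{dt}\|g_1-g_2\|_{H^0_M}\lesssim\|F_1\|_\infty\|g_1-g_2\|_{H^0_M}+\|F_1-F_2\|_2\big(1+\|g_2\|_{H^3_M}\big). \tag{17}
$$
In particular, the solution for a given field is unique.

**The nonlinear problem.** Let $F[g]$ be the field (6). Sobolev embedding in $\eta$ gives $\|F[g]\|_{H^s}\lesssim\|g\|_{H^s_M}$ for $s\ge0$. Take data at time $t_0$ with $Y$-norm $Y_0$, and consider the complete metric space
$$\{g\in C(I;H^0_M):\ Y\le Y_0+1\text{ on }I\}.$$
Map $g$ to the solution of (5) with these data and the field $F[g]$. If $\tau$ is small in terms of $T$ and $Y_0$ only, this map preserves the space by Lemma 5 and is a contraction by (17). Hence there is a maximal solution, unique by (17), and it is global if $Y$ stays bounded.

**Continuity.** By Cauchy–Schwarz, $h_{\rm in}\in L^1$ and $\|\mathcal Tg\|_{L^1}\lesssim\|F\|_2\|g\|_{H^1_2}$. So $S$ is continuous in $(t,\xi)$. Equations (13) and (14) hold at first for almost every $k$. Since $\hat W$ and $\hat f^0$ are continuous, these equations provide continuous representatives of $\hat\rho$ and $\hat g$, which we use throughout.

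By (7), (10) and Lemma 1(b),
$$\langle\xi\rangle^{\sigma-1}|\widehat{\mathcal Tg}|\lesssim\big(\langle\ell\rangle^{\sigma-1}|\hat F|\big)\star\big(\langle\xi\rangle^\sigma|\hat g|\big)\lesssim Y^2 .$$
The proof of Lemma 3 does not assume that $Z$ is finite, so it shows that $Z$ is locally bounded. Differentiating (13) then shows that $\|\langle\xi\rangle^{\sigma-1}\partial_t\hat g\|_\infty$ is locally bounded. Hence $Z$ is locally Lipschitz.
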